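\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\bpa{\overline{\partial}}
\def\ddb{i\partial\overline{\partial}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\title[Chern-Ricci flat balanced metrics on crepant resolutions]{Chern-Ricci flat balanced metrics on crepant resolutions and their Calabi-Yau limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

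\begin{document}

\begin{abstract}
Every crepant resolution, Kähler or not, of a compact Kähler Calabi-Yau variety of dimension at least three carries Chern-Ricci flat balanced metrics which are Kähler outside arbitrarily small neighborhoods of the exceptional set and converge to the singular Calabi-Yau metric. For threefolds, and for isolated singularities, the convergence also holds in the Gromov-Hausdorff sense. If the exceptional set has a Kähler neighborhood, as in every small resolution of a threefold, the torsion and the Riemannian Ricci curvature can be made to tend to zero uniformly.
\end{abstract}

\maketitle

\section*{Introduction}

A crepant resolution of a Kähler Calabi-Yau variety need not be Kähler. This happens already for a quintic threefold with one node, and it is one of the reasons why a metric theory of geometric transitions has to allow torsion. A natural substitute for a Calabi-Yau metric is a Hermitian metric $\omega$ which is \emph{balanced}, that is $d\omega^{n-1}=0$, and \emph{Chern-Ricci flat}. Such a metric solves the conformally balanced equation of the Hull-Strominger system. To describe a transition, however, it should also be close to the singular Calabi-Yau metric, as the Ricci-flat metrics on projective resolutions are (see \cite{RZ} and \cite{So}).

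Chern-Ricci flat balanced metrics exist in every balanced class if the manifold is Kähler \cite{TW3} or astheno-Kähler \cite{STW} (see also \cite{Ge} and \cite{W}), but by \cite{Ch} a non-Kähler resolution of a Kähler threefold is never astheno-Kähler. Giusti and Spotti \cite{GS1} constructed such metrics on all small resolutions of \emph{nodal} Kähler Calabi-Yau threefolds by gluing in the Candelas-de la Ossa metric, and related gluing results are in \cite{GS2} and \cite{FG}. In the nodal setting, Gromov-Hausdorff convergence is known for the balanced metrics of Fu, Li and Yau (see \cite{FLY} and \cite{FPS}), which need not be Chern-Ricci flat, and for the Chern-Ricci flat metrics of Guyett and Mc Gowan \cite{GM}, which need not be balanced.

This paper extends the theorem of Giusti and Spotti to all singularities, all crepant resolutions and all dimensions $n\ge3$, with control on the geometry of the metrics. By a \emph{Kähler Calabi-Yau variety} $(\tilde M,\tilde\omega)$ we mean a compact connected normal Kähler space with canonical singularities and torsion canonical class, together with the singular Ricci-flat metric of a Kähler class \cite{EGZ}. For a crepant resolution $p:M\to\tilde M$ we put $E=p^{-1}(\tilde M_{sing})$, which we take to be non-empty, and identify $M\setminus E$ with $\tilde M_{reg}$. Brackets denote Bott-Chern classes.

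\begin{thmA}
Let $(\tilde M,\tilde\omega)$ be a Kähler Calabi-Yau variety of dimension $n\geq3$, and let $p:M\to\tilde M$ be any crepant resolution. Then $M$ carries Chern-Ricci flat balanced metrics $\hat\omega_j$ with the following properties.
\begin{enumerate}[(i)]
\item On each compact subset of $M\setminus E$, the metric $\hat\omega_j$ is Kähler and Ricci-flat for large $j$, and converges smoothly to $\tilde\omega$.
\item $[\hat\omega_j^{n-1}]\to[p^*\tilde\omega^{n-1}]$, with equality for all $j$ if $p$ is small.
\item If $n=3$, or if the singularities are isolated, then $(M,\hat\omega_j)\to(\tilde M,\tilde\omega)$ in the Gromov-Hausdorff sense.
\end{enumerate}
\end{thmA}

Equality in (ii) is impossible when $p$ is not small, since $[p^*\tilde\omega^{n-1}]$ vanishes on exceptional divisors. Theorem A confines the torsion to a small set but does not bound it. The second result makes it small pointwise.

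\begin{thmB}
In the setting of Theorem A, suppose that a neighborhood of $E$ has a Kähler form $\eta$. Then there are a compact set $A\subset M\setminus E$ and, for all small $t>0$, Chern-Ricci flat balanced metrics $\hat\omega_t$ with the following properties.
\begin{enumerate}[(i)]
\item $\hat\omega_t$ is Kähler and Ricci-flat on $M\setminus A$, and near $E$ it is cohomologous to $p^*\tilde\omega+t\eta$.
\item For each $k\ge0$ we have $|\nabla^kd\hat\omega_t|+|\nabla^k\Ric|\leq C_kt$ on $M$, where the norms, the connection and the Ricci tensor are those of the Riemannian metric of $\hat\omega_t$.
\item $\hat\omega_t\to\tilde\omega$ in $C^\infty_{loc}(M\setminus E)$ and in the Gromov-Hausdorff sense as $t\to0$.
\item $[\hat\omega_t^{n-1}]=[p^*\tilde\omega^{n-1}]+O(t)$. If $p$ is small, the error term is zero and $A$ can be placed in any given neighborhood of $E$.
\end{enumerate}
\end{thmB}

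The hypothesis is clearly necessary for (i), and the rate of the torsion is optimal (Remark \ref{sharp}). For small resolutions of threefolds the hypothesis always holds.

\begin{corollary}
Let $M$ be a small resolution of a Kähler Calabi-Yau threefold, with exceptional curves $C_1,\dots,C_m$, and let $a_1,\dots,a_m>0$ be arbitrary. Then the class $[p^*\tilde\omega^2]$ contains metrics $\hat\omega_t$ as in Theorem B for which $C_i$ has area exactly $ta_i$.
\end{corollary}

One would like to have Theorem A(iii) with no restriction. We do not prove Gromov-Hausdorff convergence in the one remaining case, where $n\ge4$, the singularities are not isolated, and $E$ has no Kähler neighborhood.

The obstacle to gluing is that for general singularities there is neither a model for $\tilde\omega$ like the one in \cite{HS}, nor a model metric on the resolution. For Theorem A we build instead a balanced metric whose volume form is too large near $E$, and remove the excess by a fast oscillation. Oscillations of this kind go back to Nash \cite{N}. They were used to lower the volume of balanced metrics by Fu, Wang and Wu \cite{FWW} on tori, and in a localized, approximate form by Wang \cite[Lemma 3.3]{W}. Here the oscillation also supplies a maximum principle, through which we solve the equation exactly and keep the metric Kähler elsewhere. For Theorem B we write a scalar equation which differs from the Monge-Ampère equation only on a fixed compact subset of $M\setminus E$, so that no estimate of the metric near $E$ is needed.

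Section 1 constructs the metric with excess volume, and Section 2 deforms it to a solution. Theorem A is proved in Section 3, and Theorem B and the Corollary in Section 4.

\section{The metric with excess volume}\label{s1}

In the first two sections $M$ is a compact connected complex manifold of dimension $n\geq3$, with a smooth positive volume form $\mu$. We are given a compact normal Kähler space $(Y,\theta)$ and a bimeromorphic map $M\dashrightarrow Y$ which is an open embedding outside a proper analytic subset $Z\subset M$. By \cite{Hi} there is a modification $q:\hat M\to M$, biholomorphic over $M\setminus Z$, such that $\hat M$ is a Kähler manifold mapping holomorphically to $Y$. The pull-back of $\theta$ is still denoted by $\theta$. It is semipositive on $\hat M$ and positive on $M\setminus Z$.

\subsection{The ingredients}
The following statement collects known results. Part (a) follows from \cite{CT}, after adding a small multiple of a quasi-plurisubharmonic function with poles along $q^{-1}(Z)$. Parts (b) and (c) follow from the existence, uniqueness and uniform estimates in \cite{EGZ}, \cite{P} and \cite{BEGZ}.

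\begin{theorem}\label{egz}
\begin{enumerate}[(a)]
\item There is a function $\psi\leq0$, smooth on $M\setminus Z$ and tending to $-\infty$ at $Z$, such that $\theta+\ddb\psi$ dominates a Kähler form of $\hat M$.
\item For each smooth $f>0$ on $M$ there is a unique pair, consisting of a constant $c$ and a bounded $\varphi\in C^\infty(M\setminus Z)$, with
\[
\theta+\ddb\varphi>0,\qquad(\theta+\ddb\varphi)^n=cf\mu,\qquad\sup\varphi=0.
\]
Here $c=\int\theta^n/\int f\mu$, and $\|\varphi\|_{L^\infty}$ is bounded in terms of $\|cf\|_{L^2}$.
\item These metrics vary continuously in $C^\infty_{loc}(M\setminus Z)$ when $f$ varies in $C^\infty(M)$, and when $\theta$ is replaced by $\theta+t\theta'$ with $t\searrow0$, where $\theta'$ is a smooth closed semipositive form on $\hat M$.
\end{enumerate}
\end{theorem}

We write $\omega_Y$ for the metric given by $f=1$.

Every positive $(n-1,n-1)$-form $\Psi$ equals $\omega^{n-1}$ for a unique Hermitian metric $\omega$ \cite{M}, and we set $\vol(\Psi)=\omega^n$. An $\omega$-unitary coframe identifies real $(n-1,n-1)$-forms with Hermitian matrices in such a way that $\Psi$ is the identity. For $P>0$ we then have
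\begin{equation}\label{det}
\vol(P)=(\det P)^{1/(n-1)}\omega^n,
\end{equation}
so $\vol$ is increasing. Given a volume form $\nu$, we define an inner product on real covectors by
\[
\langle\xi,\xi\rangle_\Psi\,\nu=2n\,i\xi^{1,0}\wedge\xi^{0,1}\wedge\Psi,
\]
and let $d_\Psi$ be the distance of the dual Riemannian metric. It decreases as $\Psi$ increases, and it is the distance of $\omega$ when $\vol(\Psi)=\nu$.

The aim of this section is the following.

\begin{proposition}\label{pre}
Assume that $Z$ has codimension at least two. Let $W\supset Z$ be a non-empty open set with finitely many components $W_i$ and with $\overline W\neq M$. For each $\tau>0$ there are a constant multiple $\nu$ of $\mu$, a smooth function $a\ge0$ with $\{a>0\}=W$, and a balanced metric $\omega$ such that, with $\Psi=\omega^{n-1}$:
\begin{enumerate}[(a)]
\item $[\Psi]=q_*[\theta^{n-1}]$ and $\omega^n=e^{a^2}\nu$;
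\item outside a compact subset of $W$, $\omega$ agrees with a Kähler metric $\omega_\tau$ on $M\setminus Z$, and $\omega_\tau\to\omega_Y$ in $C^\infty_{loc}(M\setminus Z)$ as $\tau\to0$;
\item each $W_i$ has $d_\Psi$-diameter at most $\tau$.
\end{enumerate}
\end{proposition}

\subsection{Step 1}
We begin with two ways of modifying a closed form near a set of codimension two. The first makes it large there at almost no cost.

\begin{lemma}\label{boost}
Let $G\subset M$ be a compact set contained in a countable union of locally closed complex submanifolds of codimension at least two, and let $V\supset G$ be open. Given a positive $(n-1,n-1)$-form $\Phi$ and constants $\varepsilon,N>0$, there is a smooth real $(n-2,n-2)$-form $\beta$, compactly supported in $V$, with
\[
\ddb\beta\geq-\varepsilon\Phi\ \text{ on }M,\qquad\ddb\beta>N\Phi\ \text{ on }G.
\]
\end{lemma}

\begin{proof}
Write $G=\bigcup_{k\geq1}G_k$, where $G_k$ is a compact subset of $\{z_1=z_2=0\}$ in a chart contained in $V$. Let $\chi_k$ be a cut-off function in this chart, equal to $1$ near $G_k$. The function
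\[
g_\delta=\delta(|z_1|^2+|z_2|^2+\delta^4)^{1/2}
\]
is plurisubharmonic and is $O(\delta)$ in $C^1$. Hence $\beta_k=\chi_kg_\delta\,\omega_{euc}^{n-2}$ satisfies $\ddb\beta_k\geq-C_k\delta\Phi$. On $G_k$ we have
\[
\ddb\beta_k=\frac1{2\delta}(idz_1\wedge d\bar z_1+idz_2\wedge d\bar z_2)\wedge\omega_{euc}^{n-2},
\]
which is positive definite. Choose $\delta=\delta_k$ so small that $\ddb\beta_k\geq-2^{-k}\varepsilon\Phi$ everywhere, and $\ddb\beta_k>(N+\varepsilon)\Phi$ on an open set containing $G_k$. Finitely many of these open sets cover $G$, and we add the corresponding $\beta_k$.
\end{proof}

The second modification smooths a form along $Z$. It is a localized version of the duality argument of \cite{M} and \cite{AB}, and it uses the following theorem of Alessandrini and Bassanelli \cite{AB} (see also \cite{Al}). \emph{If $q:\hat V\to V$ is a proper modification of complex manifolds and $T$ is a positive $\p\bpa$-closed $(1,1)$-current on $V$, then there is a positive $\p\bpa$-closed $(1,1)$-current $\hat T$ on $\hat V$, with $q_*\hat T=T$, whose Aeppli class is the pull-back of that of $T$.}

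\begin{lemma}\label{smooth}
Assume that $Z$ has codimension at least two, and let $V\supset Z$ be open. Let $\hat\Psi\geq0$ be a smooth closed $(n-1,n-1)$-form on $\hat M$. Let $\gamma$ be a continuous real $(n-1,n-1)$-form on $M$ which vanishes near $Z$ and satisfies $\gamma<\hat\Psi$ on $M\setminus Z$. Then $q_*[\hat\Psi]$ contains a smooth form $\Psi>\gamma$ which equals $\hat\Psi$ outside a compact subset of $V$.
\end{lemma}

\begin{proof}
By Hodge theory for the Bott-Chern Laplacian, $q_*\hat\Psi$ is the sum of a smooth form and $\ddb R$, where the real current $R$ is smooth off $Z$. Take $\chi\in C_c^\infty(V)$ equal to $1$ near $Z$. Then $\Psi_0=q_*\hat\Psi-\ddb(\chi R)$ is smooth.

Suppose that $\Psi_0-\gamma+\ddb\beta$ is not positive for any smooth $\beta$ compactly supported in $V$. The Hahn-Banach theorem then gives a non-zero positive $(1,1)$-current $T$ on $M$ with
\begin{equation}\label{hb}
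\p\bpa T=0\ \text{ on }V,\qquad\int_MT\wedge(\Psi_0-\gamma)\leq0.
\end{equation}
Let $\hat T$ be its lift to $q^{-1}(V)$, and let $\alpha$ be a smooth representative of the Aeppli class of $T|_V$. The form $\Xi=q^*\Psi_0-\hat\Psi$ is closed and compactly supported in $q^{-1}(V)$, so
\[
\int\hat T\wedge\Xi=\int q^*\alpha\wedge\Xi=-\int\alpha\wedge\ddb(\chi R)=0.
\]
Since $\hat T\wedge\hat\Psi$ is a positive measure and $\hat T=T$ off $q^{-1}(Z)$, it follows that $\int_MT\wedge\Psi_0\geq\int_{M\setminus Z}T\wedge\hat\Psi$. By \eqref{hb} we get $\int_{M\setminus Z}T\wedge(\hat\Psi-\gamma)\leq0$, so $T$ is supported on $Z$. But Lemma \ref{boost} gives a form $\beta$ supported in $V$ with $\ddb\beta>0$ on $Z$. Then $\int T\wedge\ddb\beta>0$, contradicting \eqref{hb}.
\end{proof}

\subsection{Step 2}
We now create the excess of volume. Choose a smooth $\zeta\geq0$ with $\{\zeta>0\}=W$ and $\zeta=1$ on an open set $V\supset Z$. Theorem \ref{egz} gives
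\[
\omega_\tau=\theta+\ddb\varphi_\tau,\qquad\omega_\tau^n=e^{\tau\zeta^2}\nu,\qquad\nu=c_\tau\mu,
\]
and $\omega_\tau\to\omega_Y$ as $\tau\to0$. Fix $\tau$, and fix $\kappa\in(0,1)$ with $(1-\kappa)^3e^\tau>1$. Call a smooth positive form in $q_*[\theta^{n-1}]$ \emph{admissible} if it equals $\omega_\tau^{n-1}$ outside a compact subset of $V$.

We claim that for each open $V_0\supset Z$ there is an admissible form which is at least $(1-\kappa)\omega_\tau^{n-1}$ outside $V_0$. Take a cut-off function $\chi\in C_c^\infty(V)$ equal to $1$ near $Z$, and put
\[
\varphi'=\varphi_\tau+\delta\chi(\psi-\varphi_\tau),\qquad\sigma=\theta+\ddb\varphi'.
\]
Near $Z$ we have $\sigma\geq(1-\delta)\omega_\tau$, and elsewhere $\sigma=\omega_\tau+O(\delta)$. So for small $\delta>0$ we have $\sigma>0$ and $\sigma^{n-1}>(1-\kappa)\omega_\tau^{n-1}$ on $M\setminus Z$. Let $\varrho$ be a smooth convex function on $\mathbb R$ which is constant near $-\infty$ and equals the identity on $[-N,\infty)$. As $\varphi'\to-\infty$ at $Z$, the form
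\[
\sigma_N=\theta+\ddb\varrho(\varphi')=(1-\varrho')\theta+\varrho'\sigma+\varrho''\,i\p\varphi'\wedge\bpa\varphi'
\]
is smooth and semipositive on $\hat M$, and positive on $M\setminus Z$. For large $N$ it equals $\sigma$ outside a compact neighborhood of $Z$ in $V_0\cap V$. Let $\chi_0:M\to[0,1]$ be continuous, zero on that neighborhood and $1$ outside $V_0$. Lemma \ref{smooth}, with $\hat\Psi=\sigma_N^{n-1}$ and $\gamma=(1-\kappa)\chi_0\omega_\tau^{n-1}$, proves the claim.

The order of the next choices matters. First take any admissible form $\Psi_1$. By Lemma \ref{boost} there is a form $\beta$, compactly supported in $V$, such that $\Phi=\kappa\Psi_1+\ddb\beta$ is positive on $M$ and $\vol(\Phi)>\nu$ on $Z$. Then let $V_0=\{\vol(\Phi)>\nu\}$, and let $\Psi_2$ be given by the claim for this $V_0$. The form
\[
\Psi'=\Phi+(1-\kappa)\Psi_2
\]
is admissible, and $\vol(\Psi')>\nu$ on $V_0$. On $V\setminus V_0$ we have
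\[
\vol(\Psi')\geq(1-\kappa)^{2n/(n-1)}e^\tau\nu>\nu.
\]
Thus $\vol(\Psi')>\nu$ on all of $W$.

\subsection{Step 3}
It remains to shrink the sets $W_i$. In each of them choose a finite subset which is $\tau/5$-dense for $d_{\Psi'}$. Join its points by a connected set $G_i\subset W_i$ consisting of finitely many straight segments in holomorphic charts. Each segment lies in a complex line, which has codimension $n-1\geq2$. We can therefore apply Lemma \ref{boost} in a fixed relatively compact neighborhood of $\bigcup G_i$ in $W$, and get
\[
\Psi=\Psi'+\ddb\beta\geq(1-\varepsilon)\Psi',\qquad\Psi>N\Psi'\ \text{ on }\textstyle\bigcup G_i.
\]
For small $\varepsilon$ we still have $\vol(\Psi)>\nu$ on $W$, and $d_\Psi\leq2d_{\Psi'}$. For large $N$ each $G_i$ has length at most $\tau/5$, which gives (c).

Finally, define $a\geq0$ by $\vol(\Psi)=e^{a^2}\nu$. It is positive and smooth on $W$, and it equals $\sqrt\tau\,\zeta$ outside a compact subset of $W$. So it is smooth on $M$, and Proposition \ref{pre} is proved.\qed

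\section{Removing the excess and deforming to an exact solution}\label{s2}

In this section $\omega$, $\Psi$, $a$ and $\nu$ are fixed as in Proposition \ref{pre}, and all constants may depend on them. Let $G\subset W$ be a compact set outside which $\omega$ is Kähler.

\begin{proposition}\label{exact}
For small $h>0$ there is a balanced metric $\omega_h$ with $\omega_h^n=\nu$ and $[\omega_h^{n-1}]=[\Psi]$, which is Kähler on $M\setminus\overline W$. As $h\to0$, it converges to $\omega$ in $C^\infty_{loc}(M\setminus\overline W)$ and uniformly on $M\setminus W$, and its distance satisfies $d_{\omega_h}\leq d_\Psi+o(1)$.
\end{proposition}

\subsection{The oscillation}
Take a Morse function on $M$, and move its critical points into $M\setminus\overline W$ by a diffeomorphism. This gives a function $\phi$ such that $M^\circ=\{d\phi\neq0\}$ contains $\overline W$. Below, $s$ ranges over $\mathbb R/2\pi\mathbb Z$, and $\av$ is the average in $s$.

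\begin{lemma}\label{loop}
There is a smooth family $b(x,s)$ of real $(n-2,n-2)$-forms, vanishing for $x\notin W$, such that $B=i\p\phi\wedge\bpa\phi\wedge\p_s^2b$ satisfies
\[
\Psi+B>0,\qquad\vol(\Psi+B)=\nu.
\]
\end{lemma}

\begin{proof}
Over $M^\circ$ let $\mathcal E$ be the bundle of real $(n-1,n-1)$-forms divisible by $i\p\phi\wedge\bpa\phi$. In a unitary coframe whose first element is proportional to $\p\phi$, it consists of the Hermitian matrices with zero first row and column. We regard these as matrices of size $n-1$, with identity $I$. Since $n-1\geq2$, there are finitely many trace-free sections $H_1,H_2,\dots$ of $\mathcal E$ without a common zero. Put $H=\sum_kH_k\cos ks$.

For $r\in\mathbb R$ let $\ell(x,s,r)$ be the unique number with
\[
\ell I+rH>0,\qquad\det(\ell I+rH)=1.
\]
It is smooth. It is convex in $r$, because the positive matrices of determinant at least $1$ form a convex set. Also
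\[
\ell=1+\frac{\tr H^2}{2(n-1)}r^2+O(r^3),\qquad\av\tr H^2>0.
\]
Hence $r\mapsto\operatorname{sign}(r)\sqrt{\log\av\ell}$ is a diffeomorphism of $\mathbb R$, depending smoothly on $x$. So there is a smooth function $r(x)$, vanishing where $a$ does, with $\av\ell=e^{a^2}$. Set
\[
B=e^{-a^2}(\ell I+rH)-I\in\mathcal E.
\]
Then $\Psi+B>0$ and $\det(\Psi+B)=e^{-(n-1)a^2}$, so $\vol(\Psi+B)=\nu$ by \eqref{det}. Moreover $\av B=0$, and $B=0$ outside $W$. To obtain $b$, integrate twice in $s$ with zero average, apply a linear right inverse of the wedge product with $i\p\phi\wedge\bpa\phi$, and extend by zero.
\end{proof}

Put $\beta_h(x)=h^2b(x,\phi(x)/h)$, so that $\ddb\beta_h=B(x,\phi/h)+O(h)$. Choose $\chi\in C_c^\infty(W)$ equal to $1$ near $G$. For a function $u$, and a constant $\Lambda$ to be fixed shortly, we use the ansatz
\begin{equation}\label{ansatz}
\Psi_h(u)=\big(\omega+\ddb((1-\chi)u)\big)^{n-1}+(n-1)\ddb(\chi u\,\omega^{n-2})+\ddb\big((1+\Lambda u)\beta_h\big).
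\end{equation}
Since $\omega$ is Kähler near the support of $1-\chi$, the difference $\Psi_h(u)-\Psi$ is $\ddb$-exact. Outside $\overline W$ the ansatz reduces to $(\omega+\ddb u)^{n-1}$.

Writing $j^2u$ for the $2$-jet of $u$, the equation to be solved has the form
\begin{equation}\label{eq}
\mathcal F(x,\phi(x)/h,h,j^2u):=(n-1)\log\frac{\vol(\Psi_h(u))}{\nu}=0.
\end{equation}
The function $\mathcal F(x,s,h,J)$ is smooth for small $h$ and $J$, including at $h=0$, and is independent of $s$ for $x\notin\overline W$. By Lemma \ref{loop}, $\mathcal F(x,s,0,0)=0$. With the notation $\tr_PQ=\tr(P^{-1}Q)$, the linearization at $h=0$, $J=0$ is the elliptic operator
\[
L^su=\tr_{\Psi+B}\big((n-1)\ddb(u\,\omega^{n-2})+\Lambda uB\big).
\]
Its zeroth order coefficient is $(n-1)\tr_{\Psi+B}\ddb\omega^{n-2}+\Lambda\tr_{\Psi+B}B$. The first term is supported in $G$. For the second, the arithmetic-geometric mean inequality gives
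\[
\tr_{\Psi+B}B=n-\tr_{\Psi+B}\Psi\leq n\big(1-e^{(n-1)a^2/n}\big).
\]
As $a$ has a positive lower bound on $G$, we can fix $\Lambda$ so that the zeroth order coefficient of $L^s$ is negative on $W$. It vanishes elsewhere.

\subsection{Improving the error}
We use a two-scale expansion, as in periodic homogenization \cite{BLP}. Let $\rho(x,s)$ be the quadratic form of the second order part of $L^s$, evaluated on $d\phi$. It is positive over $M^\circ$.

\begin{lemma}\label{cell}
Let $g(x,s)$ be smooth, and independent of $s$ for $x\notin\overline W$. Then there are smooth functions $u(x)$ and $v(x,s)$, with $v=0$ for $x\notin\overline W$, such that
\[
L^su+\rho\,\p_s^2v=g.
\]
If $g=-1$, then $u>0$.
\end{lemma}

\begin{proof}
Set $w=\rho^{-1}/\av(\rho^{-1})$ over $M^\circ$, and $w=1$ outside $\overline W$. The two definitions agree on the overlap. The operator $\bar L=\av(wL^s)$ is elliptic, and its zeroth order coefficient is non-positive and not identically zero. By the strong maximum principle it is injective, hence invertible. Solve $\bar Lu=\av(wg)$. Over $M^\circ$ the function $(g-L^su)/\rho$ has zero average and vanishes outside $\overline W$. Integrating it twice in $s$ and extending by zero gives $v$. If $g=-1$, then $\bar Lu=-1$ rules out a non-positive minimum of $u$.
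\end{proof}

Consider a function of the form
\[
U_h(x)=\sum_{k=1}^9h^k\big(u_k(x)+h^2v_k(x,\phi(x)/h)\big).
\]
Its $2$-jet is a polynomial in $h$ whose coefficients are smooth functions of $(x,s)$, evaluated at $s=\phi/h$. The $k$-th term contributes
\[
h^k(j^2u_k+\p_s^2v_k\,d\phi\otimes d\phi)+O(h^{k+1}).
\]
Suppose that the earlier terms give $\mathcal F=h^kg(x,s)+O(h^{k+1})$, with $g$ independent of $s$ outside $\overline W$. Adding the $k$-th term replaces $g$ by $g+L^su_k+\rho\,\p_s^2v_k$, and Lemma \ref{cell} makes this vanish. After nine steps $\mathcal F$ is $h^{10}$ times a smooth function of $(x,s,h)$. So, for a fixed $\alpha\in(0,1)$,
\begin{equation}\label{err}
\|U_h\|_{C^2}\leq Ch,\qquad\|\mathcal F(x,\phi/h,h,j^2U_h)\|_{C^{0,\alpha}}\leq Ch^9.
\end{equation}

\subsection{Deforming to a solution}
Let $L_h$ be the linearization of \eqref{eq} at $U_h$. Its coefficients differ by $O(h)$ from those of $L^s$ at $s=\phi/h$, and their first derivatives are $O(h^{-1})$.

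\begin{lemma}\label{inv}
For small $h$ the operator $L_h:C^{2,\alpha}\to C^{0,\alpha}$ is invertible, and $\|L_h^{-1}\|\leq Ch^{-3}$.
\end{lemma}

\begin{proof}
Take $u,v$ from Lemma \ref{cell} with $g=-1$, and put $w_h=u+h^2v(x,\phi/h)$. This function is positive and bounded in $C^2$, and $L_hw_h=-1+O(h)\leq-1/2$. Let $f\in C^2$, and suppose that $m=\max f/w_h$ is positive. At a point where it is attained, $f-mw_h$ has maximum value zero, so $L_hf\leq mL_hw_h\leq-m/2$. Applying this to $\pm f$ gives $\|f\|_{C^0}\leq C\|L_hf\|_{C^0}$. As $L_h$ has index zero, it is invertible. The Schauder estimates on balls of radius $h$ are uniform after rescaling, and give $\|f\|_{C^{2,\alpha}}\leq Ch^{-2-\alpha}\|L_hf\|_{C^{0,\alpha}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
For $u=U_h+f$, equation \eqref{eq} becomes
\[
f=-L_h^{-1}\big(\mathcal F(x,\phi/h,h,j^2U_h)+Q_h(f)\big),
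\]
where the quadratic remainder satisfies, for small $f$ and $f'$,
\[
\|Q_h(f)-Q_h(f')\|_{C^{0,\alpha}}\leq Ch^{-1}(\|f\|_{C^{2,\alpha}}+\|f'\|_{C^{2,\alpha}})\|f-f'\|_{C^{2,\alpha}}.
\]
On the ball $\|f\|_{C^{2,\alpha}}\leq h^5$, by \eqref{err} and Lemma \ref{inv}, the fixed point map has Lipschitz constant $O(h)$ and sends $0$ to a function of norm $O(h^6)$. So it has a fixed point, which is smooth by elliptic regularity. Define $\omega_h$ by
\[
\omega_h^{n-1}=\Psi_h:=\Psi_h(u)=\Psi+B(x,\phi/h)+O(h).
\]
These metrics are uniformly equivalent to $\omega$, and converge to it uniformly on $M\setminus W$. Outside $\overline W$ we have $\omega_h=\omega+\ddb u$, with $\omega_h^n=\omega^n$ and $u\to0$ locally in $C^{2,\alpha}$. Interior estimates make this convergence smooth.

It remains to compare distances. The forms $\Psi_h$ are bounded and converge weakly to $\Psi$, because $\beta_h\to0$. The functions $d_{\omega_h}$ are uniformly Lipschitz, so it is enough to bound any uniform subsequential limit $f_0$ of $f_h=d_{\omega_h}(x_0,\cdot)$. As $\Psi_h$ is closed, for every smooth $1$-form $\xi$ we have
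\[
\int df_h\wedge\xi\wedge\Psi_h=-\int f_h\,d\xi\wedge\Psi_h\longrightarrow\int df_0\wedge\xi\wedge\Psi.
\]
Thus $\langle df_h,\xi\rangle_{\Psi_h}\to\langle df_0,\xi\rangle_\Psi$ weakly. Passing to the limit in
\[
2\langle df_h,\xi\rangle_{\Psi_h}-\langle\xi,\xi\rangle_{\Psi_h}\leq\langle df_h,df_h\rangle_{\Psi_h}\leq1
\]
and letting $\xi$ vary, we find $\langle df_0,df_0\rangle_\Psi\leq1$ almost everywhere. Hence $f_0\leq d_\Psi(x_0,\cdot)$.
\end{proof}

Letting $\tau\to0$, with $h$ small enough in terms of $\tau$, we obtain the following.

\begin{theorem}\label{transplant}
Let $Z$ and $W$ be as in Proposition \ref{pre}. There are balanced metrics $\omega_j$ on $M$ with $[\omega_j^{n-1}]=q_*[\theta^{n-1}]$, whose volume forms are constant multiples of $\mu$, and which are Kähler on $M\setminus\overline W$. They converge to $\omega_Y$ in $C^\infty_{loc}(M\setminus\overline W)$ and uniformly on $M\setminus W$, and the diameter of each $W_i$ in $(M,\omega_j)$ tends to zero.
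\end{theorem}

\begin{remark}
One may take $Y=\hat M$. So every manifold of dimension at least three in Fujiki's class $\mathcal C$ with $c_1^{BC}=0$ has Chern-Ricci flat balanced metrics which are Kähler outside an arbitrarily small open set containing a fixed analytic set of codimension at least two.
\end{remark}

\section{Converging to the singular Calabi-Yau metric}\label{s3}

We return to a crepant resolution $p:M\to\tilde M$. From now on $\theta$ is a smooth Kähler form on $\tilde M$ in the class of $\tilde\omega$. By crepancy, $\mu=\tilde\omega^n$ extends to a smooth positive volume form on $M$, and a metric is Chern-Ricci flat exactly when its volume form is a constant multiple of $\mu$. We take $\psi$ from Theorem \ref{egz}, applied to $\tilde M$ and $E$.

\subsection{The limit space}
We need two results on singular Calabi-Yau metrics.

\begin{theorem}[\cite{CCH}, {\cite[Corollary 1.2]{GSS}}]\label{rcd}
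The Ricci-flat metric of a Kähler Calabi-Yau variety dominates a positive multiple of a smooth Kähler form. The metric completion of its regular part, with the volume measure, is a compact $RCD(0,2n)$ space, naturally homeomorphic to the variety.
\end{theorem}

Let $d$ be the resulting distance on $\tilde M$. This is the metric space meant in Theorems A and B. The next lemma is a variant of a familiar argument (compare \cite{RZ}).

\begin{lemma}\label{gh}
Let $(X_j,d_j)$ be compact $RCD(-1,2n)$ spaces containing $\tilde M_{reg}$ as an open set of full measure. Suppose that on this set their distance and measure are locally those of Hermitian metrics $\omega_j$, with $\omega_j^n=c_j\mu$ and $\omega_j\to\tilde\omega$ locally uniformly. Then $d_j\to d$ locally uniformly on $\tilde M_{reg}\times\tilde M_{reg}$, and for each $r>0$ some compact subset of $\tilde M_{reg}$ is $r$-dense in $X_j$ for all large $j$. In particular $X_j\to(\tilde M,d)$ in the Gromov-Hausdorff sense.
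\end{lemma}

\begin{proof}
Clearly $c_j\to1$, and $\limsup d_j\leq d$ locally uniformly. Fix a regular point $x_0$, and let $r<1$ and $D=\diam\tilde M+2$. By the Bishop-Gromov inequality, the $r$-balls centered in $B_{d_j}(x_0,D)$ have volume bounded below independently of $j$. They therefore meet any compact set $K\subset\tilde M_{reg}$ whose complement has small enough measure. So for large $j$ all points of $B_{d_j}(x_0,D)$ lie within $r$ of $K$, and hence within $D-1$ of $x_0$. By connectedness this ball is all of $X_j$.

For the lower bound on $d_j$, let $\zeta_k$ be a fixed cut-off function of $\psi/k$, equal to $1$ on $\{\psi\geq-k\}$ and to $0$ on $\{\psi\leq-2k\}$. With $\psi_k=\max(\psi,-2k)$, integration by parts gives
\[
\int|\nabla\zeta_k|^2_{\tilde\omega}\,\mu\leq\frac C{k^2}\int(-\psi_k)(\theta+\ddb\psi_k)\wedge\tilde\omega^{n-1}\leq\frac{C'}k.
\]
Fix small balls around two regular points $x,y$. By the segment inequality (see \cite{CC}, and \cite{De} for $RCD$ spaces), for a fixed large $k$ and all large $j$ they are joined by a minimizing $d_j$-geodesic along which $\int|\nabla\zeta_k|<1$. This geodesic stays in the support of $\zeta_k$, where the metrics converge uniformly. Shrinking the balls gives $\liminf d_j(x,y)\geq d(x,y)$. Local uniformity follows from equicontinuity.
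\end{proof}

\subsection{Proof of Theorem A}
Suppose first that $p$ is small. Apply Theorem \ref{transplant} with $Y=\tilde M$ and $Z=E$, and with $W$ shrinking to $E$. A diagonal sequence satisfies (i) and (ii).

In general, the minimal model program for projective morphisms of analytic spaces (see \cite{Fj} and \cite{DHP}) gives a projective crepant modification $p':Y\to\tilde M$ with $Y$ terminal. It is an isomorphism over $\tilde M_{reg}$, and $Y$ has a Kähler form $\theta'$. The $p$-exceptional divisors have discrepancy zero, so $M\dashrightarrow Y$ contracts none of them. Hence this map is an open embedding outside a smallest analytic set $Z\subset E$, which has codimension at least two.

Let $\tilde\omega_t$ be the Ricci-flat metric of $Y$ in the class of $\theta+t\theta'$. By Theorem \ref{egz}(c), $\tilde\omega_t\to\tilde\omega$ in $C^\infty_{loc}(M\setminus E)$. Apply Theorem \ref{transplant} to $(Y,\theta+t\theta')$, and let $t\to0$ while $W$ shrinks into $E$. Since $q_*[(\theta+t\theta')^{n-1}]\to[p^*\tilde\omega^{n-1}]$, a diagonal sequence satisfies (i) and (ii).

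For (iii) we choose $W$ more carefully. In the small case we keep $Y=\tilde M$ and $\tilde\omega_t=\tilde\omega$.

\emph{The set $p(Z)$ is finite.} This is clear for isolated singularities. If $n=3$, slice $\tilde M$ near a general point of a singular curve by the level sets of a local holomorphic function. As $Y$ has isolated singularities, the preimages of a general slice in $M$ and in $Y$ are smooth and crepant, so both are its minimal resolution. The corresponding slice of the graph of $M\dashrightarrow Y$ is then the graph of an isomorphism, and by Zariski's main theorem the map is an isomorphism near it. So $p(Z)$ contains no curve.

\emph{The distances $d_t$ of $(Y,\tilde\omega_t)$ satisfy}
\begin{equation}\label{dist}
\sup_{x,y\in Y}|d_t(x,y)-d(p'(x),p'(y))|\longrightarrow0.
\end{equation}
Write $\tilde\omega_t=\theta+t\theta'+\ddb\varphi_t$, where $\varphi_t$ is bounded uniformly in $t$ \cite{BEGZ}. By Theorem \ref{rcd}, $S=\tr_{\tilde\omega_t}\theta$ is bounded for each $t$. The bisectional curvature of $\theta$ is bounded above, since $\theta$ is locally the restriction of an ambient Kähler form. The Chern-Lu inequality therefore gives $\Delta\log S\geq-C_0S$ on $\tilde M_{reg}$, where $\Delta=\tr_{\tilde\omega_t}\ddb$. For $0<\varepsilon<1$ it follows that
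\[
\Delta\big(\log S-(C_0+2)\varphi_t+\varepsilon\psi\big)\geq S-n(C_0+2).
\]
The function in parentheses attains its maximum in $\tilde M_{reg}$. Evaluating there and letting $\varepsilon\to0$, we get $\theta\leq C\tilde\omega_t$ with $C$ independent of $t$. Smooth functions on $\tilde M$ thus pull back to uniformly Lipschitz functions, so the maps $p':(Y,d_t)\to(\tilde M,d)$ are equicontinuous. Together with Lemma \ref{gh}, this proves \eqref{dist}.

\emph{Conclusion.} Let $y_1,\dots,y_m$, with $m\geq1$, be singular points which include those of $p(Z)$. For small $\varepsilon$ the sets $W_i=p^{-1}(B_d(y_i,\varepsilon))$ are connected and have disjoint closures. Let $W$ be their union, and choose $t\leq\varepsilon$ such that the supremum in \eqref{dist} is at most $\varepsilon$. Then $\p W_i$ has $d_t$-diameter at most $3\varepsilon$. Let $\omega_j$ be given by Theorem \ref{transplant}.

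Both $d_t$ and $d_{\omega_j}$ can be computed on $M\setminus W$ using paths in $M\setminus Z$. Given an almost minimizing path for one of them, replace successively the part between the first and last visit to each $\overline{W_i}$ by a shortest path for the other. The remaining parts lie in $M\setminus W$, where $\omega_j\to\tilde\omega_t$ uniformly. Hence
\[
d_t-3m\varepsilon-o(1)\leq d_{\omega_j}\leq d_t+o(1)\qquad\text{on }(M\setminus W)\times(M\setminus W).
\]
Every point of $W_i$ is within $d_{\omega_j}$-distance $o(1)$ of $\p W_i$. So for large $j$ the surjection $p:(M,d_{\omega_j})\to(\tilde M,d)$ distorts distances by at most $(3m+6)\varepsilon$. As $\varepsilon\to0$, a diagonal sequence satisfies (i), (ii) and (iii).\qed

\begin{remark}
For small $p$, the convergence in (i) cannot be improved to equality on an open set. Such an equality would give $\hat\omega_j^n=\tilde\omega^n$ everywhere. Since $\int\tilde\omega\wedge\hat\omega_j^{n-1}=\int\tilde\omega^n$, the arithmetic-geometric mean inequality would force $\hat\omega_j=\tilde\omega$ (compare \cite{FWW} and \cite{FX}). Then $[p^*\tilde\omega]$ would be a Kähler class, although it is trivial on the fibers of $p$.
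\end{remark}

\section{Making the torsion small}\label{s4}

Assume now that $\eta$ is a Kähler form near $E$. Let $\chi$ be a cut-off function supported in its domain and equal to $1$ near $E$. For $0<t\leq1$ the form $\theta_t=\theta+t\chi\eta$ is a Hermitian metric on $M$.

\subsection{Extending closed forms}
In general $\eta$ has no closed extension to $M$. In bidegree $(n-1,n-1)$ there is no such obstruction.

\begin{lemma}\label{ext}
Every smooth closed real $(n-1,n-1)$-form $\Phi$ defined near $E$ agrees near $E$ with a closed real $(n-1,n-1)$-form on $M$. If $p$ is small, the extension can be taken to be $\ddb\beta$, with $\beta$ supported in any given neighborhood of $E$.
\end{lemma}

\begin{proof}
Sheaf cohomology on a compact set will mean the direct limit over its neighborhoods. A compact analytic set of dimension $k$ has a basis of $(k+1)$-complete neighborhoods \cite{D}, so on it coherent sheaves have no cohomology in degrees above $k$.

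The classes of the divisorial components $E_i$ of $E$ are linearly independent. Indeed, if $\sum c_i[E_i]=\ddb f$, then $f\in L^1$ is pluriharmonic on $\tilde M_{reg}$. By normality it extends to a plurisubharmonic function on $\tilde M$, so it is constant. Since $M$ is in class $\mathcal C$, it satisfies the $\p\bpa$-lemma. By duality we can therefore subtract a global closed $(n-1,n-1)$-form from $\Phi$ and assume that $\int_{E_i}\Phi=0$ for all $i$. If $p$ is small, nothing is subtracted.

Now $\Phi$ vanishes in $H^{2n-2}(E,\mathbb R)$, so it has a real primitive near $E$. As $H^n(E,\Omega_M^{n-3})=0$, we can remove the components of type $(n-3,n)$ and $(n,n-3)$ of this primitive by adding an exact form. Thus near $E$
\[
\Phi=\p\gamma+\overline{\p\gamma},\qquad\bpa\gamma=0,\qquad\gamma\text{ of type }(n-2,n-1).
\]
If $p$ is small, then $H^{n-1}(E,\Omega_M^{n-2})=0$. So $\gamma=\bpa b$ near $E$, and it suffices to cut off $b$.

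In general it is enough to show that $H^{n-1}(M,\Omega_M^{n-2})\to H^{n-1}(E,\Omega_M^{n-2})$ is onto, for then $\gamma$ has a $\bpa$-closed extension. Equivalently, we need the injectivity of
\begin{equation}\label{inj}
H^n_c(\tilde M_{reg},\Omega^{n-2})\longrightarrow H^n(M,\Omega_M^{n-2}).
\end{equation}
Since $\dim\tilde M_{sing}\leq n-2$, the first group is isomorphic to $H^n(\tilde M,p_*\Omega_M^{n-2})$, which is finite dimensional. Serre duality then identifies \eqref{inj} with the transpose of the restriction $H^0(M,\Omega^2)\to H^0(\tilde M_{reg},\Omega^2)$. This restriction is onto, because canonical singularities are rational, and holomorphic forms on the regular part of a space with rational singularities extend to any resolution \cite{KS}.
\end{proof}

For $1\leq k\leq n-1$ let $\Phi_k$ be such an extension of $\eta^k\wedge\theta^{n-1-k}$. For a function $\varphi$ put $\sigma=\theta+\ddb\varphi$ and
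\begin{equation}\label{ansatz2}
\Psi_t(\varphi)=\sigma^{n-1}+\sum_{k=1}^{n-1}\binom{n-1}kt^k\Big(\Phi_k+\ddb(\chi\varphi)\wedge\eta^k\wedge\sum_{l=0}^{n-2-k}\sigma^l\wedge\theta^{n-2-k-l}\Big).
\end{equation}
This form is closed, involves only two derivatives of $\varphi$, and lies in the class $[\theta^{n-1}]+\sum_k\binom{n-1}kt^k[\Phi_k]$. Near $E$ the expression in large parentheses equals $\eta^k\wedge\sigma^{n-1-k}$. So there is a compact set $A\subset M\setminus E$, independent of $t$ and $\varphi$, such that
\begin{equation}\label{offA}
\Psi_t(\varphi)=(\theta_t+\ddb\varphi)^{n-1},\qquad d\theta_t=0\qquad\text{on }M\setminus A.
\end{equation}
If $p$ is small, then $[\Phi_k]=0$, and we can place $A$ in any neighborhood of $E$ by shrinking the supports of $\chi$ and the $\Phi_k$.

\subsection{Estimates away from the exceptional set}
By \cite{TW1}, for each smooth $F$ there is a unique pair $(\varphi,c)$ with
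\begin{equation}\label{ma}
\omega:=\theta_t+\ddb\varphi>0,\qquad\omega^n=ce^F\mu,\qquad\sup\varphi=0.
\end{equation}
For fixed $t$, the a priori estimates for this equation bound $\varphi$ in $C^{6,\alpha}(M)$ in terms of $\|F\|_{C^{4,\alpha}}$. By approximation, the same statements hold for $F\in C^{4,\alpha}$. We need bounds independent of $t$. They are of the type found in \cite{GL} and \cite{GM}, and we include the argument to cover a varying $F$.

\begin{lemma}\label{est}
Let $\|F\|_{C^{4,\alpha}}\leq1$. Then $|\log c|+\|\varphi\|_{C^0(M)}\leq C$, and on each compact set $K\subset M\setminus E$ we have $\omega\geq C_K^{-1}\theta$ and $\|\varphi\|_{C^{6,\alpha}(K)}\leq C_K$. The constants do not depend on $t$ or $F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is smooth. Evaluating \eqref{ma} at a maximum of $\varphi$ gives $c\leq C$, and compactness of quasi-plurisubharmonic functions gives $\|\varphi\|_{L^2}\leq C$. We compare with an auxiliary equation, in the spirit of \cite{GL} and \cite{GPT}. Theorem \ref{egz} gives $v$ with
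\[
(\theta+\ddb v)^n=c'(1-\varphi)\mu,\qquad c'\geq C^{-1},\qquad-C\leq v\leq0.
\]
For $0<\varepsilon<1/2$ put $v_\varepsilon=(1-\varepsilon)v+\varepsilon\psi\le0$. The minimum of $\varphi-v_\varepsilon$ is attained at some $x_0\notin E$, where $\omega\geq\frac12(\theta+\ddb v)$. Hence $1\leq1-\varphi(x_0)\leq Cc$. This bounds $c$ below, and gives $\varphi\geq v_\varepsilon+\varphi(x_0)\geq v_\varepsilon-C$. Letting $\varepsilon\to0$ bounds $\varphi$.

Fix a Hermitian metric $\omega_M$, and set $S=\tr_{\omega_M}\omega$, $R=\tr_\omega\omega_M$ and $\Delta=\tr_\omega\ddb$. By \eqref{ma}, $S$ and $R$ are bounded below and $S\leq CR^{n-1}$. Since $d\omega=d\theta_t$ is bounded in $C^1$, the standard second order computation (see \cite[Proposition 3.1]{TW2}) gives
\[
\Delta\log S\geq-CR-CS^{-2}R^{1/2}|\p S|_\omega.
\]
The function $u=\varphi-\psi+C\geq1$ satisfies $\Delta u\leq n-\delta R$ for a fixed $\delta>0$. For $\Lambda>0$, the function $\log S-\Lambda u-\log u$ attains its maximum outside $E$. There $|\p S|_\omega\leq(\Lambda+1)S|\p u|_\omega$, and
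\begin{align*}
0&\geq(\Lambda\delta-C)R-n(\Lambda+1)-C(\Lambda+1)S^{-1}R^{1/2}|\p u|_\omega+u^{-2}|\p u|_\omega^2\\
&\geq(\Lambda\delta-C-C_\Lambda u^2S^{-2})R-n(\Lambda+1).
\end{align*}
Choose $\Lambda\delta=C+2$. At the maximum, either $S^2\leq C_\Lambda u^2$ or $R\leq n(\Lambda+1)$. In both cases we obtain $S\leq Cue^{\Lambda u}$ on $M\setminus E$. So $\omega$ is uniformly equivalent to $\omega_M$ on compact subsets of $M\setminus E$, and the local Evans-Krylov and Schauder estimates finish the proof.
\end{proof}

\subsection{Proof of Theorem B}
Let $\mathcal B$ be the set of functions $F$ supported in $A$ with $\|F\|_{C^{4,\alpha}}\leq1$. It is a compact convex subset of $C^0(M)$. For $F\in\mathcal B$ let $\varphi$ solve \eqref{ma}, and put
\[
\mathcal N(F)=\log\frac{(\theta_t+\ddb\varphi)^n}{\vol(\Psi_t(\varphi))}.
\]
By Lemma \ref{est}, the difference $\Psi_t(\varphi)-(\theta_t+\ddb\varphi)^{n-1}$ is $O(t)$ in $C^{4,\alpha}$ near $A$, uniformly in $F$. By \eqref{offA} it vanishes outside $A$. So for small $t$ the form $\Psi_t(\varphi)$ is positive, and $\mathcal N$ maps $\mathcal B$ to itself. For fixed $t$ the map $\mathcal N$ is continuous, by the global $C^{6,\alpha}$ bound and the uniqueness in \eqref{ma}. Schauder's fixed point theorem gives $F=\mathcal N(F)$, which means that
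\begin{equation}\label{final}
\vol(\Psi_t(\varphi))=c\mu.
\end{equation}

This is a scalar second order equation for $\varphi$. Outside $A$ it is the Monge-Ampère equation. Near $A$ its linearization differs by $O(t)$ from the Monge-Ampère one, so it is uniformly elliptic. Hence $\varphi$ is smooth, and all its derivatives are bounded on compact subsets of $M\setminus E$, independently of $t$. Define $\hat\omega_t$ by $\hat\omega_t^{n-1}=\Psi_t(\varphi)$. It is balanced and Chern-Ricci flat, and (i) and (iv) follow from \eqref{ansatz2} and \eqref{offA}.

Near $A$ we have $\hat\omega_t=\sigma+O(t)$ in every $C^k$ norm. There $\sigma$ is Kähler, and $\sigma^n=(1+O(t))c\mu$ in every $C^k$ norm by \eqref{final}. So the Ricci tensor of $\sigma$ is $O(t)$ with all its derivatives, and the same holds for $d\hat\omega_t$ and for the Ricci tensor of $\hat\omega_t$. Both of these vanish outside $A$, which proves (ii).

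As $t\to0$, every subsequential limit of $\varphi$ is a bounded solution of $(\theta+\ddb\varphi)^n=c\mu$ on $M\setminus E$. The uniqueness in Theorem \ref{egz} gives $\hat\omega_t\to\tilde\omega$ in $C^\infty_{loc}(M\setminus E)$. By (ii), Lemma \ref{gh} applies to $(M,\hat\omega_t)$, and (iii) follows.\qed

\begin{proof}[Proof of the Corollary]
The set $E$ is a curve, and $p(E)$ is finite. A small surface germ transverse to $C_i$ at a general point defines a line bundle near $E$, of degree $\delta_{ij}$ on $C_j$. A product of positive powers of all these bundles is relatively ample, so it has a metric of positive curvature near $E$. A positive real combination of such curvature forms gives a Kähler form $\eta$ with $\int_{C_i}\eta=a_i$. Now apply Theorem B.
\end{proof}

\begin{remark}\label{sharp}
Suppose that the class of $\eta$ in $H^2(E,\mathbb R)$ does not extend to $M$. This is the case whenever an effective combination of exceptional curves is homologous to zero, as for the quintic with one node. Then there is a real $3$-chain $\Gamma$ with boundary in $E$ and $\int_{\p\Gamma}\eta\neq0$. Any family satisfying Theorem B(i) and bounded on $A$ obeys
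\[
t\,\Big|\int_{\p\Gamma}\eta\Big|=\Big|\int_{\Gamma\cap A}d\hat\omega_t\Big|\leq C\sup_M|d\hat\omega_t|.
\]
So the order $t$ of the torsion cannot be improved.
\end{remark}

\end{document}
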